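\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\s}{\vspace{0.2cm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Riemann surfaces with $3g$ or $3g+3$ symmetries]{Riemann surfaces with $3g$ or $3g+3$ symmetries:\\ a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Compact Riemann surfaces, group actions, trigonal curves}
\subjclass[2010]{30F10, 14H37, 14H30}

\begin{abstract}
In this article we give a short proof of the theorem of Reyes-Carocca and Speziali that classifies the compact Riemann surfaces of genus $g$ with a group of automorphisms of odd order $3g$ or $3g+3$. One argument covers both orders and all residues of $g$ modulo three. It does not use the odd-order theorem, computer calculations, or earlier classifications of group actions.
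\end{abstract}

\maketitle

\section{Introduction}

A compact Riemann surface of genus $g \geqslant 2$ has at most $84(g-1)$ automorphisms, by a theorem of Hurwitz. Sometimes the order of a group of automorphisms is enough to identify the surface. Kulkarni \cite{K91} obtained results of this kind for the orders $4g+2$ and $8g+8$, which lead to the curves of Wiman and of Accola and Maclachlan.

\s

The orders $3g$ and $3g+3$ appear in the work of Nakagawa \cite{N84}. He proved that, apart from a few small genera, a Riemann surface of genus $g$ with an automorphism of one of these orders is represented by a curve in the following table.

\s
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
curve & order & $g$ modulo $3$\\ \hline
$C_{g,1}: y^3=x^2(x^{g+1}-1)$ & $3g+3$ & $0$\\
$C_{g,2}: y^3=x(x^{g}-1)$ & $3g$ & $0$ or $1$\\
$C_{g,3}: y^3=x(x^{g+1}-1)$ & $3g+3$ & $1$\\
$C_{g,4}: y^3=x^2(x^{g}-1)$ & $3g$ & $2$\\ \hline
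\end{tabular}
\end{center}
\s

Later, Reyes-Carocca and Speziali \cite[Theorem 3.1]{RS} showed that, when the order is odd and $g \neq 21$, the same conclusion holds for an arbitrary group of that order. Their proof has four cases. Two of them use the odd-order theorem and the theorems of Hall and Schur--Zassenhaus. The other two produce more than a dozen sporadic candidates for the signature, which are examined with the help of computer-generated lists of actions and of small groups. Once the group is known to be cyclic, the surface is identified by Nakagawa's results.

\s

The purpose of this article is to give a simpler proof of their theorem. With $3n$ denoting the order of the group, the argument runs as follows.

\s

{\bf a.} The quotient is a sphere with three branch values.

\s

{\bf b.} The Sylow $3$-subgroups are cyclic, and therefore their order divides two of the three periods. This forces one period to be $3$, unless $g=21$.

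\s

{\bf c.} A period equal to $3$ yields the equation $y^3=x^e(x^n-1)$. Counting branch values then gives existence, uniqueness and the conditions on $g$ modulo three.

\s

The ingredients are known. Step {\bf a}, and the remark that a period equal to $3$ makes the group cyclic, appear in \cite[\S 5]{RS} for orders divisible by nine. That the Sylow $p$-subgroups are cyclic for odd primes $p$ not dividing $g-1$ is a familiar fact; see Kulkarni \cite{K87}, and Conder, \v{S}ir\'a\v{n} and Tucker \cite{CST}. The closest precedent for step {\bf b} is due to Schweizer \cite[\S 3]{Sch}. To bound the order of a group with cyclic Sylow $2$-subgroups, he obtains a cyclic quotient from Burnside's transfer theorem and deduces that its order divides two periods. We apply the same idea to the prime $3$. Step {\bf c} is standard Kummer theory.

\section{Preliminaries}

Let $G$ be a group of automorphisms of a compact Riemann surface $X$ of genus $g \geqslant 2$. The action has {\it signature} $(\gamma; m_1, \ldots, m_r)$ if $X/G$ has genus $\gamma$ and $X \to X/G$ has $r$ branch values, over which the point stabilisers have orders $m_1, \ldots, m_r$. These orders are called the {\it periods}. The stabilisers are cyclic, and the Riemann--Hurwitz formula reads
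\begin{equation}\label{rh}
\frac{2g-2}{|G|}=2\gamma-2+\sum_{i=1}^r\Big(1-\frac{1}{m_i}\Big).
\end{equation}
If $\gamma=0$ then $G$ is generated by elements of orders $m_1, \ldots, m_r$ whose product is $1$. See, for instance, \cite[Chapter 1]{Br}.

\s

Let $p$ be a prime and let $x: X \to \mathbb{P}^1$ be a regular covering map of degree $p$. By Kummer theory, $X$ is represented by a curve $y^p=f(x)$, where $f$ is a polynomial. Let $\nu(z) \in \mathbb{F}_p$ be the order of $f$ at $z \in \mathbb{P}^1$, reduced modulo $p$; in particular $\nu(\infty)=-\deg f$. The branch values are the points where $\nu \neq 0$. The function $\nu$ determines the cover, and the cover determines $\nu$ up to a non-zero constant factor. Consequently, if a M\"obius transformation $\rho$ lifts to an automorphism of $X$ then
\begin{equation}\label{kummer}
\nu \circ \rho=\lambda \nu \quad \mbox{for some } \lambda \in \mathbb{F}_p^{*}.
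\end{equation}
If $p=3$, the genus of $X$ is the number of branch values minus two. See \cite[Chapter VI, \S 8]{La} and \cite[Proposition 3.7.3]{St}.

\s

Besides Sylow's theorems, we need one textbook fact about finite groups. It is a special case of Burnside's transfer theorem \cite[Chapter 5]{Is}, and we recall its proof.

\begin{lemma}\label{burnside}
If a group $G$ of odd order has a non-trivial cyclic Sylow $3$-subgroup $P=\langle u \rangle$, then there is an epimorphism $G \to P$.
\end{lemma}

\begin{proof}
The transfer homomorphism $G \to P$ sends $u$ to a product of elements $t^{-1}u^{l}t \in P$, one for each orbit of $P$ on $G/P$, where $tP$ lies in the orbit and $l$ is its length. If $l>1$ then $3$ divides $l$, so the factor lies in $\langle u^3 \rangle$. If $l=1$ then $t$ normalises $P$ and, having odd order, acts trivially on the group $P/\langle u^3 \rangle$ of order three; so the factor is congruent to $u$ modulo $\langle u^3 \rangle$. The number of orbits of length one is congruent to $[G:P] \not\equiv 0$ modulo $3$. Hence the image of $u$ generates $P$.
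\end{proof}

\section{Statement of the result}

\begin{theorem}[Reyes-Carocca and Speziali]\label{main}
For a compact Riemann surface $X$ of genus $g \geqslant 3$, the following statements hold.
\begin{enumerate}
\item Let $g \neq 21$ be odd. Then $\mathrm{Aut}(X)$ has a subgroup of order $3g$ if and only if
$$g \not\equiv 2 \bmod 3 \mbox{ and } X \cong C_{g,2}, \quad \mbox{or} \quad g \equiv 2 \bmod 3 \mbox{ and } X \cong C_{g,4}.$$
\item Let $g$ be even. Then $\mathrm{Aut}(X)$ has a subgroup of order $3g+3$ if and only if $g \not\equiv 2 \bmod 3$ and $X$ is represented by
$$y^3=x^{g+1}-1.$$
This curve is isomorphic to $C_{g,1}$ if $g \equiv 0 \bmod 3$, and to $C_{g,3}$ if $g \equiv 1 \bmod 3$.
\end{enumerate}
\end{theorem}

In \cite{RS} the surface in (2) is written $C_{g,1} \cong C_{g,3}$. We keep the two names apart because each of these equations has genus $g$ only in its own residue class.

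\section{Proof of Theorem \ref{main}}

Set $(n,k)=(g,1)$ if $g$ is odd and $(n,k)=(g+1,2)$ if $g$ is even, so that $n$ is odd and $g-1=n-k$. Let $G$ be a group of automorphisms of $X$ of order $N=3n$.

\subsection*{The signature}
The left-hand side of \eqref{rh} lies strictly between $0$ and $\tfrac23$. As the periods are odd, each term $1-1/m_i$ lies in $[\tfrac23,1)$. The right-hand side is therefore zero or at least $\tfrac23$ if $\gamma \geqslant 1$. If $\gamma=0$, it is negative for $r \leqslant 2$ and at least $\tfrac23$ for $r \geqslant 4$. Thus the signature has the form $(0;a,b,c)$, and \eqref{rh} becomes
\begin{equation}\label{key}
\frac{N}{a}+\frac{N}{b}+\frac{N}{c}-\frac{N}{3}=2k.
\end{equation}

\s

{\it Claim.} The order $q$ of a Sylow $3$-subgroup of $G$ divides at least two periods.

\s

Each of the four fractions in \eqref{key} is the index of a cyclic subgroup of $G$. One of them is prime to $3$, because $2k$ is. Hence the Sylow $3$-subgroups are cyclic, and by Lemma \ref{burnside} the group $G$ maps onto the cyclic group $\mathbb{Z}_q$. It follows that $\mathbb{Z}_q$ is generated by three elements with sum zero and with orders dividing $a$, $b$ and $c$. If two of them lay in the proper subgroup $3\mathbb{Z}_q$, then so would the third. Thus at least two have order $q$, as required.

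\subsection*{Case 1} Assume that no period equals $3$. We show that $g=21$.

\s

By the claim, we may label the periods so that $q$ divides $b$ and $c$, with $a \geqslant 5$ and $9 \leqslant b \leqslant c$. By \eqref{key},
$$\tfrac1a+\tfrac1b+\tfrac1c \ > \ \tfrac13 \ = \ \tfrac15+\tfrac1{15}+\tfrac1{15} \ = \ \tfrac15+\tfrac19+\tfrac1{45} \ = \ \tfrac19+\tfrac19+\tfrac19 .$$
These three expressions for $\tfrac13$ show, in turn, that $b<15$, $c<45$ and $a<9$. As $b$ is an odd multiple of $3$, we get $b=9$, and hence $q=9$. Now $c$ is an odd multiple of $9$ and $27$ does not divide $N$, so $c=9$. Equation \eqref{key} reduces to $N/a-N/9=2k$, where $a \in \{5,7\}$, $k \in \{1,2\}$ and $N$ is odd.

If $a=5$ then $N=45$. Both Sylow subgroups are then normal, so $G$ is abelian, and a product of two elements of order $9$ cannot have order $5$. Therefore $a=7$, which gives $N=63$, $k=1$ and $g=21$.

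\subsection*{Case 2} Assume that some period equals $3$, say $a=3$. We show that $X$ is represented by one of the curves
$$X_{e}: \ y^3=x^e(x^n-1), \quad \mbox{where } e \in \{0,1,2\}.$$

By \eqref{key}, the odd integers $N/b$ and $N/c$ have sum $2$ or $4$, so one of them is $1$. Thus $G$ is cyclic. Let $T$ be its unique subgroup of order $3$, and place the branch values with periods $a,b,c$ at $1,0,\infty$ respectively. The points over $1$ have stabiliser $T$. Hence the map $X/T \to X/G$, of degree $n$, is unbranched outside $0$ and $\infty$, and we may identify it with the map $x \mapsto x^n$ of $\mathbb{P}^1$.

The triple cover $X \to X/T$ is then branched at all the $n$-th roots of unity, possibly at $0$ and $\infty$, and nowhere else. The rotation $\rho(x)=\exp(2\pi i/n)\,x$ belongs to $G/T$, so it lifts to $X$. In \eqref{kummer} we have $\lambda=\pm 1$ and $\lambda^n=1$, whence $\lambda=1$. Therefore $\nu$ takes the same value at all the $n$-th roots of unity, and we may rescale this value to be $1$. This says that $X \cong X_e$, with $e=\nu(0)$.

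\subsection*{The curves}
Conversely, each $X_e$ has a group of automorphisms of order $3n$, namely
$$\{(x,y) \mapsto (\alpha x, \beta y) \ : \ \alpha^n=1, \ \beta^3=\alpha^e\}.$$
For $g \neq 21$, the surfaces we seek are therefore exactly those $X_e$ that have genus $g$.

\s

Define $e' \in \{0,1,2\}$ and $m \in \mathbb{Z}$ by $e+e'+n=3m$. Then $(x,y) \mapsto (1/x,-y/x^m)$ is an isomorphism $X_e \cong X_{e'}$. Since $\nu(0)=e$ and $\nu(\infty)=e'$, the genus of $X_e$ is $n$ minus the number of zero entries of $(e,e')$.

\begin{enumerate}
\item If $g$ is odd then $g=n$, so the condition is that both entries are non-zero. Up to order, $(e,e')$ is $(1,2)$, $(1,1)$ or $(2,2)$, according as $g \equiv 0$, $1$ or $2 \bmod 3$. We obtain $X_1=C_{g,2}$ in the first two cases and $X_2=C_{g,4}$ in the third.

\s

\item If $g$ is even then $g=n-1$, so the condition is that exactly one entry is zero. This is impossible if $g \equiv 2 \bmod 3$. Otherwise, up to order, $(e,e')$ is $(0,2)$ or $(0,1)$, according as $g \equiv 0$ or $1 \bmod 3$. We obtain $X_0 \cong X_2=C_{g,1}$ and $X_0 \cong X_1=C_{g,3}$ respectively.
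\end{enumerate}
This proves the theorem. \qed

\subsection*{A remark on Theorem \ref{main}}\mbox{}

\s

{\it The genus $21$.} It was observed in \cite{RS} that the signature $(0;7,9,9)$ left by Case 1 does occur. Although this is not needed above, the method of Case 2 shows that it occurs on a single surface, and gives an equation for it.

Let $K$ be the kernel of $G \to \mathbb{Z}_9$, which has order $7$. As before, we identify $X/K \to X/G$ with $x \mapsto x^9$, so that $X \to X/K$ is branched exactly at the powers of $\zeta=\exp(2\pi i/9)$. By \eqref{kummer}, we may take $\nu(\zeta^j)=\lambda^j$ with $\lambda^9=1$ in $\mathbb{F}_7$. The values of $\nu$ add up to zero, so $\lambda \neq 1$. The remaining values $\lambda=2$ and $\lambda=4$ are interchanged by $x \mapsto 1/x$. Hence $X$ is represented by
$$y^7=(x^3-1)(x^3-\omega)^2(x^3-\omega^2)^4, \quad \mbox{where } \omega=\zeta^3.$$
Conversely, this curve has genus $21$, and the map $(x,y) \mapsto (\zeta x, \omega y^2/(x^3-\omega^2))$ generates, together with the deck group of $x$, a group of order $63$. The curve is not trigonal, since a Riemann surface with meromorphic functions of the coprime degrees $3$ and $7$ has genus at most $(3-1)(7-1)=12$ by Riemann's inequality \cite[Corollary 3.11.4]{St}. Thus exactly two Riemann surfaces of genus $21$ have a group of automorphisms of order $63$: this one and $C_{21,2}$.

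\end{document}
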